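\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{question}[lem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title[Prescribed universal covering neighborhoods]{Prescribed universal covering neighborhoods: a proof by symmetry.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bordenave and Coste determined which lists of rooted trees are the depth-$h$ universal covering neighborhoods of a simple graph. We give a simpler proof, in which their key lemma is replaced by the fact that an automorphism exchanges any two parallel edges.
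\end{abstract}

\maketitle

\section{Realizing trees as balls in a universal covering.}

Let $G$ be a finite multigraph, not necessarily connected. Each edge, even a loop, gives two distinct opposite \emph{arcs} $e$ and $\bar e$, and $o(e)$ denotes the vertex where $e$ starts. Write $e\to f$ if $f$ starts where $e$ ends and $f\neq\bar e$. A walk $e_1\to\cdots\to e_k$ is called \emph{non-backtracking}. Joining each such walk to its one-step extensions turns the non-backtracking walks from a vertex $i$ into a tree $U_i$, rooted at the empty walk. This tree is the \emph{universal covering} of the component of $i$. For an integer $h\geqslant1$, the ball of radius $h$ around its root is the \emph{depth-$h$ universal covering neighborhood} of $i$.

\begin{question}\label{question}
Given rooted trees $t_1,\dots,t_n$ of depth at most $h$, when is there a simple graph on $[n]=\{1,\dots,n\}$ in which each vertex $i$ has depth-$h$ universal covering neighborhood $t_i$?
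\end{question}

Such a graph is a \emph{realization} of $\mathbf t=(t_1,\dots,t_n)$, and $\mathbf t$ is \emph{graphical} if it has one. Bordenave and Coste \cite{BC} posed and answered Question \ref{question}. This note simplifies their proof.

\subsection{Notation}
Trees are rooted, and isomorphic trees are identified. We write $(t)_k$ for the tree $t$ cut off at depth $k$, and $\mathscr T_k$ for the set of finite trees of depth at most $k$. For a finite, possibly empty, family of trees $(s_e)_{e\in I}$, the tree $\langle s_e:e\in I\rangle$ is obtained by joining a new root to the root of each $s_e$. Thus
\begin{equation}\label{eq:cut}
\big(\langle s_e:e\in I\rangle\big)_{k+1}=\langle (s_e)_k:e\in I\rangle .
\end{equation}
For an arc $e$, let $U_e$ be the tree of non-backtracking walks with first arc $e$, rooted at the one-step walk $e$. By definition,
\begin{equation}\label{eq:U}
U_i=\langle U_e: o(e)=i\rangle,\qquad U_e=\langle U_f:e\to f\rangle .
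\end{equation}
A \emph{digraph} has no loops and no repeated arcs, but may contain both $(i,j)$ and $(j,i)$. Finally, $a\wedge b=\min(a,b)$.

\subsection{Related work.}
For $h=1$, Question \ref{question} asks for the degree sequences of simple graphs, which are called \emph{graphical}. Likewise, a sequence $(a_i,b_i)_{i\in[n]}$ is \emph{digraphical} if it lists the out- and in-degrees of a digraph. Both notions have classical numerical descriptions. We use them only to restate the main theorem as a list of inequalities.

\begin{theorem}[Erd\H os, Gallai, \cite{EG}]\label{thm:EG}
Integers $d_1\geqslant\dots\geqslant d_n\geqslant0$ form a graphical sequence exactly when their sum is even and
\begin{equation}\label{eq:EG}
\sum_{i\leqslant k}d_i\leqslant k(k-1)+\sum_{i>k}d_i\wedge k\qquad\text{for all }k\in[n].
\end{equation}
\end{theorem}

\begin{theorem}[Fulkerson, Chen, \cite{Fulkerson,Chen}; see \cite{Berger}]\label{thm:FC}
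Pairs $(a_i,b_i)_{i\in[n]}$ of nonnegative integers, listed in nonincreasing lexicographic order, form a digraphical sequence exactly when $\sum_i a_i=\sum_i b_i$ and
\begin{equation}\label{eq:FC}
\sum_{i\leqslant k}a_i\leqslant\sum_{i\leqslant k}b_i\wedge(k-1)+\sum_{i>k}b_i\wedge k\qquad\text{for all }k\in[n].
\end{equation}
\end{theorem}

The case $h=2$ was treated in \cite{Bassler,BD}. For general $h$, Bordenave and Coste sort the edges into types, realize each type separately, and superpose the results. Their main work is to show that the superposition is simple \cite[Lemma 2.1]{BC}. This takes two inductions on the depth, in which isomorphic branches are cancelled from isomorphic trees: one for parallel edges coming from different types, and one for opposite arcs of the same type. A third induction identifies the neighborhoods \cite[Lemma 2.2]{BC}.

We keep their construction and their argument for necessity. The new step is to compute the universal covering of the superposition \emph{before} knowing that it is simple. One induction, run on arcs instead of vertices, shows that the type assigned to an arc can be read from the bare multigraph. Automorphisms therefore preserve these types, and this excludes parallel edges at once. The two cancellation arguments and their case distinction are no longer needed.

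The remaining induction, Lemma \ref{lem:labels}, has other precedents. Edge types appear in the colored configuration model of Bordenave and Caputo \cite[Section 4]{BCap}, extended to marked graphs in \cite{DA1}; there, the colored degrees determine the neighborhoods in graphs without short cycles. The recursion \eqref{eq:U} is the usual one in message passing, and Delgosha and Anantharam \cite{DA2} use it to split a given graph according to edge types. A similar splitting, based on color refinement, is used for sampling in \cite{NeSt}.

\subsection{Edge types and statement of the theorem.}
Let $t=\langle s_e:e\in I\rangle\in\mathscr T_h$, where $I$ is the set of \emph{root edges}, those incident to the root. As in \cite{BC}, the \emph{type} of $e\in I$ records the two components of $t\setminus e$ down to depth $h-1$. It is the pair $(r_e,s_e)\in\mathscr T_{h-1}\times\mathscr T_{h-1}$, where
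\begin{equation}\label{eq:type}
r_e=\big(\langle s_f:f\in I,\ f\neq e\rangle\big)_{h-1}.
\end{equation}
The \emph{opposite} of $\tau=(r,s)$ is $\tau^{-1}=(s,r)$.

Fix $\mathbf t=(t_1,\dots,t_n)\in\mathscr T_h^n$. Let $d_i^\tau$ count the root edges of $t_i$ of type $\tau$, and put $N_\tau=\sum_i d_i^\tau$. Consider the finitely many types with $N_\tau+N_{\tau^{-1}}>0$. Those with $\tau=\tau^{-1}$ form a set $\Delta$. The others fall into pairs $\{\tau,\tau^{-1}\}$, and we form a set $A$ by choosing one type from each pair.

\begin{theorem}[Bordenave, Coste, {\cite[Theorem 3]{BC}}]\label{thm:main}
Let $h\geqslant1$. A list $\mathbf t\in\mathscr T_h^n$ is graphical if and only if
\begin{itemize}
\item $(d_i^\tau)_{i\in[n]}$ is graphical for each $\tau\in\Delta$, and
\item $(d_i^\tau,d_i^{\tau^{-1}})_{i\in[n]}$ is digraphical for each $\tau\in A$.
\end{itemize}
\end{theorem}

Substituting Theorems \ref{thm:EG} and \ref{thm:FC} gives the numerical form.

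\begin{theorem}\label{thm:numerical}
A list $\mathbf t\in\mathscr T_h^n$ is graphical if and only if
\begin{itemize}
\item for each $\tau\in\Delta$, $N_\tau$ is even and the numbers $d_i^\tau$, once sorted, satisfy \eqref{eq:EG}, and
\item for each $\tau\in A$, $N_\tau=N_{\tau^{-1}}$ and the pairs $(d_i^\tau,d_i^{\tau^{-1}})$, once sorted, satisfy \eqref{eq:FC}.
\end{itemize}
\end{theorem}

In \cite[Theorem 4]{BC}, the last inequalities appear without the cut-off at $k-1$. Remark \ref{rem:cutoff} shows that this version holds too.

\section{Proof of Theorem \ref{thm:main}.}

We begin with necessity. In any multigraph $G$, the root edges of $U_i$ correspond to the arcs $e$ leaving $i$. By \eqref{eq:U}, deleting the root edge $e$ splits $U_i$ into $U_{\bar e}$ and $U_e$, so the type of $e$ in $(U_i)_h$ is
\[
\tau_G(e):=\big((U_{\bar e})_{h-1},(U_e)_{h-1}\big).
\]
In particular, $\tau_G(\bar e)=\tau_G(e)^{-1}$. Hence, if $G$ is a realization of $\mathbf t$, the arcs with $\tau_G(e)=\tau$ form a digraph with out-degrees $d_i^\tau$ and in-degrees $d_i^{\tau^{-1}}$. For $\tau\in\Delta$ this digraph is symmetric, and so gives a simple graph with degrees $d_i^\tau$.

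\medskip

For sufficiency, choose a simple graph $G_\tau$ for each $\tau\in\Delta$ and a digraph $G_\tau$ for each $\tau\in A$, all on $[n]$ and with the degrees in the statement. Let $G$ be the multigraph on $[n]$ having a separate edge for each edge of each $G_\tau$. On an edge coming from $G_\tau$, label one arc $\tau$ and the other $\tau^{-1}$; if $\tau\in A$, the label $\tau$ follows the direction in $G_\tau$. The labeling $\lambda$ so obtained has three properties:
\begin{enumerate}[(a)]
\item $\lambda(\bar e)=\lambda(e)^{-1}$ for every arc $e$;
\item for every vertex $i$ and every type $\tau$, exactly $d_i^\tau$ arcs leaving $i$ have label $\tau$;
\item there are no loops, and distinct arcs from $i$ to $j$ have distinct labels.
\end{enumerate}
Property (c) holds because the arcs with a given label are the arcs of a single $G_\tau$, or the reversed arcs of a single $G_\tau$.

\begin{lem}\label{lem:labels}
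If a labeling $\lambda$ of the arcs of a multigraph $G$ on $[n]$ satisfies \textup{(a)} and \textup{(b)}, then $\lambda=\tau_G$, and $(U_i)_h=t_i$ for all $i$.
\end{lem}

\begin{proof}
Write $\lambda(e)=(r_e,s_e)$. By (b), we may identify the arcs leaving $i$ with the root edges of $t_i$ so that labels are types. Then $t_i=\langle s_e:o(e)=i\rangle$. Using (a), and then \eqref{eq:type} for the root edge $\bar e$, we get
\begin{equation}\label{eq:s}
s_e=r_{\bar e}=\big(\langle s_f:e\to f\rangle\big)_{h-1}.
\end{equation}
We claim that $(s_e)_k=(U_e)_k$ for all arcs $e$ and all $0\leqslant k\leqslant h-1$. For $k=0$ both trees are a single vertex. If the claim holds for some $k<h-1$, then \eqref{eq:s}, \eqref{eq:cut} and \eqref{eq:U} give
\[
(s_e)_{k+1}=\langle (s_f)_k:e\to f\rangle=\langle (U_f)_k:e\to f\rangle=(U_e)_{k+1}.
\]
Taking $k=h-1$ yields $s_e=(U_e)_{h-1}$. Therefore $\lambda(e)=(s_{\bar e},s_e)=\tau_G(e)$, and $t_i=\langle (U_e)_{h-1}:o(e)=i\rangle=(U_i)_h$.
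\end{proof}

So $G$ has the required neighborhoods, and it remains to exclude parallel edges. Suppose that $e\neq f$ are two arcs from $i$ to $j$. Exchanging $e$ with $f$ and $\bar e$ with $\bar f$, while fixing everything else, is an automorphism of the unlabeled multigraph $G$. Since $\tau_G$ is defined without reference to the labels, $\tau_G(e)=\tau_G(f)$. By Lemma \ref{lem:labels}, $\lambda(e)=\lambda(f)$, contrary to (c). Hence $G$ is simple, and Theorem \ref{thm:main} is proved. \qed

\bigskip

\begin{rem}\label{rem:cutoff}
The same symmetry, applied to loops, shows that Theorem \ref{thm:numerical} remains true when $b_i\wedge(k-1)$ is replaced by $b_i$ in \eqref{eq:FC}. The modified conditions are weaker, so we assume them and recover \eqref{eq:FC}.

The conditions on the numbers $N_\tau$ allow us to pair off the root edges of $t_1,\dots,t_n$ so that partners have opposite types. Regarding each pair as two opposite arcs gives a labeled multigraph satisfying (a) and (b). Fix $\tau\in A$. If some $t_i$ had root edges of both types $\tau$ and $\tau^{-1}$, we could pair them into a loop $\{e,\bar e\}$. Exchanging $e$ and $\bar e$ is an automorphism, so Lemma \ref{lem:labels} would give $\tau=\tau^{-1}$, which is false.

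Thus the sorted pairs $(a_i,b_i)$ associated with $\tau$ satisfy $a_ib_i=0$. If exactly $p$ of the $a_i$ are positive, then $b_1=\dots=b_p=0$, and the two versions of \eqref{eq:FC} coincide for $k\leqslant p$ (both are trivial for $k=0$). For $k\geqslant p$, the left side of \eqref{eq:FC} is constant and the right side is nondecreasing in $k$. So \eqref{eq:FC} holds for all $k$.
\end{rem}

\end{document}
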